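# The upper limit of the velocity in a dissipative time-dependent billiard

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the upper edge $V_{\max}(n)$ of the velocity distribution after $n$ collisions in the time-dependent oval billiard with restitution coefficient $\gamma$. This edge has been identified with the saturation velocity $V_{sat}\propto\eta\epsilon(1-\gamma)^{-1/2}$, where $\eta\epsilon$ is the amplitude of the wall motion. We prove that near the conservative limit it is instead bounded above and below by constant multiples of $V_0+\eta\epsilon\min\{n,(1-\gamma)^{-1}\}$, provided the initial speed $V_0$ exceeds a fixed threshold. The critical exponent of the upper limit is therefore $-1$. The system also has stationary distributions at every velocity scale between the threshold and this limit. At $\gamma=1$ the same construction gives exponential Fermi acceleration. The results hold on explicit parameter ranges, which include the standard tables with $p=3$, and use no decorrelation or genericity assumption.

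## I. Introduction

A continuous phase transition is described by quantities that vanish or diverge as powers of the distance to the critical point. The same language applies to dynamical systems in which a parameter separates bounded from unbounded motion. A basic question is then which observable diverges, and with what exponent.

Billiards with moving boundaries are a standard setting for this question. Elastic collisions with the wall can raise the energy of a particle without limit, which is known as Fermi acceleration (FA). The Loskutov–Ryabov–Akinshin (LRA) conjecture asserts that chaos in the static table suffices for FA [1]. Inelastic collisions oppose this growth. For the oval billiard, simulations and averages over decorrelated collisions give a plateau $V_{rms}\simeq V_{sat}\propto\eta\epsilon(1-\gamma)^{-1/2}$ [2,3]. The recent review [4] derives the plateau within the same approximation.

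Da Fonseca and Leonel [5] describe the transition at $\gamma=1$ as a change in the velocity distribution $P(V,n)$. The conservative distribution has only a lower limit, and dissipation adds an upper one. From finite ensembles and a diffusion model, they identify the upper limit with $V_{sat}$.

The closest rigorous work concerns elastic collisions. Gelfreich and Turaev [6], developing a mechanism due to Mather, obtain exponential acceleration by switching between hyperbolic periodic orbits. They assume transverse connections between these orbits and a nondegeneracy condition. Dettmann, Fain and Turaev [7] prove energy growth for tables close to an ellipse. Transverse homoclinic orbits exist in generic analytic convex tables [8], but this does not decide the question for a given table. With weak damping, Akingbade, Gidea and Seara [9] obtain a finite energy gain in a rotator–pendulum model.

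In this work we prove that the upper limit is of order $\eta\epsilon/(1-\gamma)$, which exceeds $V_{sat}$ by a factor that diverges at the transition. We use the switching idea of [6], establish the required chaos and nondegeneracy for the oval itself, and control the resulting orbits for all time in the presence of dissipation. A matching bound for every trajectory shows that the exponent is exact.

Section II presents the model and states the results. Section III constructs the accelerating orbits and settles the conservative case. Section IV proves both bounds in the dissipative case and applies them to the distribution. Section V gives the conclusions.

## II. The model and the mapping

The boundary is
$$R(\theta,t)=1+a(t)\cos p\theta,\qquad a(t)=\epsilon(1+\eta\cos t),$$
with integer $p\ge2$. We write
$$a_\pm=\epsilon(1\pm\eta),\qquad U=\eta\epsilon,\qquad \delta=1-\gamma,\qquad \epsilon_c=\frac1{1+p^2},$$
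and assume $0<a_-<a_+<1$. The static table with deformation $a$ is convex exactly when $a\le\epsilon_c$. We call the maxima of $R$ *tips* and its minima *valleys*.

Let $\mathbf N$ be the outward unit normal and $\mathbf e_r$ the radial unit vector. The wall velocity is $\mathbf b=\dot a\cos(p\theta)\,\mathbf e_r$, so $|\mathbf b|\le U$. The particle moves freely between collisions and is reflected according to
$$\mathbf V^+=\mathbf V^--(1+\gamma)\,w\,\mathbf N,\qquad w=(\mathbf V^--\mathbf b)\cdot\mathbf N .\tag{1}$$
This defines the mapping of $(\theta_n,\alpha_n,V_n,t_n)$, where $\alpha_n$ is the angle between the outgoing velocity and the tangent. Since $|\mathbf V^+-\mathbf b|\le|\mathbf V^--\mathbf b|$, we have
$$V_n\le V_0+2Un.\tag{2}$$
References [3,5] also shift the phase of $\mathbf b$ by a random number $Z(n)$. We work with the deterministic law and return to $Z(n)$ in Sec. IV.

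Inelastic collisions can accumulate in finite time and lead to sliding. To include this, we use the standard formulation of impact mechanics [10]. A *motion* is a Lipschitz curve $\mathbf r(t)$ in the closed table whose velocity has locally bounded variation, obeys (1) at each jump, and satisfies $d\mathbf V=-\mathbf N\,d\mu$. Here $\mu\ge0$ is a measure carried by the times of contact. Ordinary orbits of the mapping are motions.

As in [5], the ensemble has fixed $V_0$ and uniformly distributed $\theta_0,\alpha_0,t_0$. Let $V_{\max}(n)$ be the essential supremum of $V_n$, that is, the upper edge of the support of $P(V,n)$.

Put $a_p=1/10$ for even $p\ge4$, and $a_p=1/5$ otherwise. Our condition on the parameters is
$$a_+\le a_p\ \text{ if $p$ is odd},\qquad a_-<a_p\ \text{ if $p$ is even}.\tag{C}$$
Positive constants such as $c,C,c_1,V_*$ may depend on $p,\epsilon,\eta$, but never on $\gamma$, $n$ or the speeds. We write $f\asymp g$ for $cg\le f\le Cg$.

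**Theorem 1.** *Assume (C). There are $V_*$ and $c_1$ such that, whenever $V_*\le V_0\le\bar V\le c_1U/\delta$, some orbit with initial speed $V_0$ satisfies*
$$V_n\asymp\min\{V_0+Un,\ \bar V\}\qquad\text{for all }n\ge0 .$$
*For $\gamma=1$ one may take $\bar V=\infty$, and then $V(t)\ge cV_0e^{cUt}$.*

**Theorem 2.** *Assume $a_+>\epsilon_c$ and $0\le\gamma<1$. Every motion satisfies $V(t)\le C(V_0+U/\delta)$. If it is defined for all future times, then $\limsup_{t\to\infty}V(t)\le CU/\delta$.*

**Theorem 3.** *Assume (C) and $a_+>\epsilon_c$. For $V_*\le V_0\le c_1U/\delta$ and all $n\ge0$,*
$$V_{\max}(n)\asymp V_0+\eta\epsilon\,\min\Big\{n,\frac1{1-\gamma}\Big\}.\tag{3}$$
*If $p\ge3$ and $\epsilon\in(\epsilon_c,a_p)$ is fixed outside a discrete set, the constants in all three theorems can be chosen independent of $\eta$ for small $\eta$.*

Both tables studied in [5] satisfy (C) and $a_+>\epsilon_c$. They have $p=3$ and $(\epsilon,\eta)=(0.08,0.5)$ or $(0.1,0.2)$, so that $a_+=0.12$.

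## III. Conservative case

We first find a transverse homoclinic orbit in the static table, and then use it to guide a fast particle in the moving table. We keep $\delta$ in the estimates so that they also serve in Sec. IV.

### The static table

Set $\Lambda=2\pi/p$ and $\omega=\lfloor p/2\rfloor\Lambda$, and write $\theta_n=x_n+n\omega$. Let $H(x,x')$ be the length of the chord joining the boundary points at angles $x$ and $x'+\omega$. Subscripts on $H$ denote partial derivatives.

A chord is *admissible* if its interior lies inside the table and it meets the boundary transversally at both ends. For such a chord $H_{12}>0$. Indeed, in arclength variables $H_{12}=\sin\alpha\sin\alpha'/H$, where $\alpha,\alpha'\in(0,\pi)$ are the angles at the ends. A sequence of admissible chords is an orbit exactly when
$$D(x_{n-1},x_n,x_{n+1}):=H_2(x_{n-1},x_n)+H_1(x_n,x_{n+1})=0 .\tag{4}$$

**Lemma 1.** *For $a\le a_p$, all chords with $0\le x\le x'\le\Lambda$ are admissible, apart from the zero-length chord $(x,x')=(0,\Lambda)$ when $p=2$.*

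*Proof.* For $p=2$ the table is strictly convex. For $p\ge3$, let $\chi=\pi/(2p)$ if $p$ is odd and $\chi=\pi/p$ if $p$ is even. The angle $\Delta$ between the endpoints satisfies $|\Delta-\pi|\le2\chi$. If their radii are $r_1,r_2$, the distance from the origin to the chord's line is
$$d\le\sqrt{r_1r_2}\,|\cos(\Delta/2)|\le(1+a)\sin\chi .$$
The case $d=0$ is immediate. Otherwise $|dr/d\theta|=r\sqrt{r^2/d^2-1}$ along the line, while $|R'|\le ap$. Suppose that
$$(1-a)^2\left[\frac{(1-a)^2}{(1+a)^2\sin^2\chi}-1\right]>a^2p^2 .$$
Then the line meets the annulus $|r-1|\le a$ in two segments, and $r-R(\theta)$ has nonzero derivative on each. So the line meets the boundary exactly twice, transversally.

By monotonicity it suffices to check the inequality at $a=a_p$. For odd $p$ it reads $64/(9\sin^2\chi)-16>p^2$, which follows from $\sin\chi\le\chi$ and $p\ge3$. For even $p$ it reads $6561/(121\sin^2\chi)-81>p^2$. This holds directly for $p=4$, and by $\sin\chi\le\chi$ for $p\ge6$. ∎

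The sequence $x_n\equiv0$ is the *tip orbit*. For even $p$ it is a diameter, which is admissible for all $a<1$. Under (C) it therefore exists for all $a\in[a_-,a_+]$. Since $H(x,x)=2R(x)\sin(\omega/2)$, linearizing (4) gives
$$H_{12}\,(\xi_{n+1}-2\xi_n+\xi_{n-1})=2ap^2\sin(\omega/2)\,\xi_n .$$
The tip orbit is thus hyperbolic, with multipliers $\lambda>1$ and $1/\lambda$. One branch $W^u$ of its unstable manifold consists of the orbits $x_n=X(\lambda^ns)$ with $s>0$. Here $X(0)=0$, $X'(0)=1$, and $X$ is analytic in $(s,a)$ as long as the chords remain admissible. Let $W^s$ be the stable manifold of the translate $x_n\equiv\Lambda$.

A *kink* is an orbit that increases strictly from $0$ to $\Lambda$. We call $a$ *split* if $W^u$ and $W^s$ cross along some kink with contact of finite odd order. We call $a$ *joined* if, for every $s>0$, the orbit $X(\lambda^ns)$ is a kink and $X'(s)>0$. No value is both.

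**Lemma 2.** *The split values are dense in $(0,a_p]$ and include all of $[\epsilon_c,a_p]$.*

*Proof.* Step 1 follows the Aubry–Mather construction [11], and Step 2 is Mather's curvature argument [12].

*Step 1: every $a\le a_p$ is split or joined.* For $0\le x\le x'\le\Lambda$, define
$$E(x,x')=H(0,0)-H(x,x')+\int_x^{x'}H_2(y,y)\,dy .$$
Because $H_{12}>0$,
$$E(x,x')\ge H(0,0)-H(x,x)=2a\sin(\omega/2)(1-\cos px)\ge0 .\tag{5}$$
Minimize $\sum_nE(x_n,x_{n+1})$ over nondecreasing sequences running from $0$ to $\Lambda$. To see that a minimizer exists, shift a minimizing sequence so that $x_0\le\Lambda/2\le x_1$, take a pointwise limit, and apply Fatou's lemma. By (5), the limit still runs from $0$ to $\Lambda$.

The derivative of the sum with respect to $x_n$ is $-D$, and $D$ increases strictly in its first and last arguments. (At the degenerate chord for $p=2$ we use one-sided derivatives.) Suppose a minimizer has a maximal constant block of length at least two, with value $x$. Raising its last term gives $D(x,x,x)<0$, and lowering its first term gives $D(x,x,x)>0$. If the block is half-infinite, one of these inequalities still holds, whereas $D(x,x,x)=0$ at $x=0,\Lambda$. Hence every minimizer is strictly increasing, and so it is a kink $X(\lambda^ns)$.

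Its Hessian $J$ is a nonnegative tridiagonal operator with off-diagonal entries $-H_{12}$. The sequence $\xi_n=\lambda^nX'(\lambda^ns)$ solves $J\xi=0$, and it is positive and exponentially small as $n\to-\infty$. Suppose $m$ is the first index with $\xi_m\le0$. Let $\tilde\xi$ equal $\xi$ for $n<m$ and vanish elsewhere. Then
$$\langle\tilde\xi,J\tilde\xi\rangle=H_{12}\,\xi_{m-1}\xi_m\le0,$$
which forces $J\tilde\xi=0$. But $(J\tilde\xi)_m=-H_{12}\xi_{m-1}\neq0$. Therefore all $\xi_n$ are positive, and $W^u$ is locally a graph over $x$ at each point of the kink.

Take $m$ large. For $x$ near $x_m$, join the half-orbit of $W^u$ ending at $x$ to the half-orbit of $W^s_{loc}$ starting at $x$. The resulting sequence is increasing, so its total cost $S(x)$ has a minimum at $x_m$. The derivative $S'=-D$ is analytic, and it equals the difference between the momenta of the two manifolds at $x$. Either $S'$ has a zero of odd order, and $a$ is split, or $S$ is locally constant.

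If $a$ is not split, the set of $s>0$ that give minimizers is therefore open. It is nonempty, and it is closed by Fatou's lemma and (5). So it is all of $(0,\infty)$, and $a$ is joined.

*Step 2: a joined value satisfies $a<\epsilon_c$.* If $a$ is joined, $X$ maps $(0,\infty)$ onto $(0,\Lambda)$, so some kink hits the valley $x=\Lambda/2$. The equation $J\xi=0$ with $\xi>0$ shows that the sum of the two adjacent chord lengths $\ell_\pm$ has negative second derivative there. In arclength this derivative is
$$\sin^2\alpha\,(\ell_-^{-1}+\ell_+^{-1})-2k\sin\alpha,$$
where $k$ is the curvature. Thus $k>0$ at the valley, which means $a<\epsilon_c$.

*Step 3: the joined values contain no interval.* Let $d(s,a)$ be the signed distance from $W^s_{loc}$ of the point of $W^u$ with parameter $s$. Where defined, it is analytic. A change of sign in $s$ persists under small changes of $a$, so being split is an open property.

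Suppose a maximal interval of joined values has positive length and right endpoint $a_1$. By Step 2, $a_1\le\epsilon_c\le a_p$. By openness $a_1$ is not split, so it is joined and $a_1<\epsilon_c$.

Fix $s_1$ so large that, at $a_1$, the points with $s\in[s_1,\lambda^2s_1]$ lie in $W^s_{loc}$. For $a$ near $a_1$, the function $X$ continues analytically over the corresponding compact range of $s$, with $X'>0$. On $[s_1,\lambda^2s_1]$, the function $d$ vanishes for $a\le a_1$, and hence for all $a$ near $a_1$. This range contains a fundamental domain, so every orbit of $W^u$ enters $W^s_{loc}$. There it increases to $\Lambda$, and $X'$ stays positive. All $a$ near $a_1$ are therefore joined, contradicting maximality. ∎

We now identify angles modulo $\Lambda$. The tip orbit becomes a fixed point $O$ of the static map $F_a$, and kinks become homoclinic orbits. The next fact is classical [13], and we include a short proof.

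**Lemma 3.** *If $a$ is split, $O$ has a transverse homoclinic orbit made of admissible chords, with a collision away from the tips.*

*Proof.* By Moser's theorem [14], an analytic area-preserving map near a hyperbolic fixed point with positive multipliers has, in suitable analytic coordinates, the form
$$(\xi_u,\xi_s)\mapsto(\xi_ue^{g(I)},\ \xi_se^{-g(I)}),\qquad I=\xi_u\xi_s,\quad g(0)>0 .$$
Take an arc $\Gamma\subset W^u$ through a point of the kink on the $\xi_s$ axis, and an arc $\Gamma'\subset W^s$ through a point of the kink on the $\xi_u$ axis. On each arc, $I$ has a zero of odd order $r$. So the arcs can be written as $\xi_s=f(I^{1/r})$ and $\xi_u=\tilde f(I^{1/r})$, with $f,\tilde f$ analytic and nonzero at $0$.

The curves $F_a^n\Gamma$ and $\Gamma'$ meet where
$$\Psi_n(I):=\ln\frac{I}{f\tilde f}+n\,g(I)=0 .$$
For large $n$, the intermediate value theorem gives a small root with the sign of $f\tilde f$, and $n=O(|\ln|I||)$ at this root. There
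$$\Psi_n'=I^{-1}+O(|I|^{1/r-1})+O(|\ln|I||)\ne0,$$
so the intersection is transverse. Its orbit follows the kink twice, as closely as we wish, which gives the remaining claims. ∎

By (C) and Lemma 2, we can fix a split value $a_0\in(a_-,a_+)$. For the statement on uniformity in $\eta$, we take $a_0=\epsilon$.

### Guiding a fast particle

Put $z=(\theta\bmod\Lambda,\alpha)$, $h=1/V$ and $y=\ln V$. A flight of length $\ell$ lasts $h\ell$. Near a compact set of admissible chords, the implicit function theorem makes the next collision a smooth function of $(z,t,h,\delta)$, including at $h=\delta=0$. Hence
$$z'=F_{a(t)}(z)+O(h+\delta),\qquad t'=t+O(h),\qquad y'=y+O(h+\delta).\tag{6}$$
Since $\partial_y=-h\partial_h$, the same bounds hold for the first derivatives of the remainders in $(z,t,y)$.

Choose coordinates $(\xi_u,\xi_s)$ near $O$, depending smoothly on $a\in[a_-,a_+]$, whose axes are the local invariant manifolds. On a small box $B=\{|\xi_u|,|\xi_s|\le\sigma\}$ there is $q<1$ such that the static maps satisfy
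$$|\xi_u'|\ge|\xi_u|/q,\qquad|\xi_s'|\le q|\xi_s| .\tag{7}$$
They also map the cone $|d\xi_s|\le|d\xi_u|$ strictly into itself, expanding $d\xi_u$ by at least $1/q$.

The Smale–Birkhoff construction for a transverse homoclinic orbit [15] gives an integer $M$ and a strip $B_1\subset B$ joining the sides $\xi_s=\pm\sigma$. The map $F_{a_0}^M$ sends $B_1$ into $|\xi_s|<\sigma$ and sends its two lateral sides to $\xi_u>\sigma$ and $\xi_u<-\sigma$. On $B_1$ it maps the cone strictly into itself and expands $d\xi_u$ by more than $2$.

These orbit segments follow the homoclinic orbit. Their chords are admissible, and one of their collisions has $1-\cos p\theta>c_0>0$. All these strict inequalities persist for $a$ in an interval $A_0$ around $a_0$.

A *crossing curve* is a $C^1$ curve in the four-dimensional phase space that is a graph over $\xi_u\in[-\sigma,\sigma]$ and satisfies
$$|\xi_s|\le\sigma,\qquad|d\xi_s|\le|d\xi_u|,\qquad|dt|+|dy|\le\kappa|d\xi_u| .$$
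Both $t$ and $y$ vary by at most $2\sigma\kappa$ along it.

**Lemma 4.** *For each small $\kappa$, the following holds for every crossing curve on which $h+\delta$ is small enough.*

*(i) Waiting: a subarc is mapped onto a crossing curve in one collision.*

*(ii) Excursion: if $a(t)\in A_0$ on the curve, a subarc is mapped onto a crossing curve in $M$ collisions, one of which has $1-\cos p\theta>c_0$.*

*Proof.* First drop the remainders in (6). Then $t$ and $y$ are unchanged, and $dt$ affects $(d\xi_u',d\xi_s')$ only by $O(\kappa)|d\xi_u|$. For small $\kappa$, the planar cone is still mapped strictly into itself and $d\xi_u$ is still expanded. This expansion also makes the condition on $|dt|+|dy|$ strict for the image. These strict inequalities survive the $C^1$-small remainders.

Apply them to the whole curve in case (i), and to a subarc joining the lateral sides of $B_1$ in case (ii). The coordinate $\xi_u'$ is monotone along the image and covers $[-\sigma,\sigma]$, while $|\xi_s'|\le\sigma$. Restrict to the part with $|\xi_u'|\le\sigma$. ∎

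### The energy balance

We measure velocities in a frame that expands with the tips, using the rescaling of Berry and Klein [16]. Let $\rho(t)=1+a(t)$ and
$$\mathbf W=\rho\,\mathbf V-\dot\rho\,\mathbf r,\qquad W=|\mathbf W| .$$
Then $|W-\rho V|\le2U$. In free flight $\dot{\mathbf W}=-\ddot\rho\,\mathbf r$, so $|\dot W|\le2U$. At the wall, $\rho(\mathbf V-\mathbf b)=\mathbf W-\tilde{\mathbf b}$, where
$$\tilde{\mathbf b}=\rho\,\mathbf b-\dot\rho\,\mathbf r=-\dot a\,(1-\cos p\theta)\,\mathbf e_r .$$
Thus $\mathbf W$ obeys (1) with wall velocity $\tilde{\mathbf b}$, which gives the exact identity
$$W_+^2-W_-^2=2(1+\gamma)\,\rho w\,(\mathbf e_r\!\cdot\mathbf N)\,\dot a\,(1-\cos p\theta)-(1-\gamma^2)\rho^2w^2 .\tag{8}$$
In this frame the tips are at rest, and all other points of the wall advance or recede together. A collision away from the tips therefore does positive work whenever $\dot a>0$.

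The collisions in Lemma 4 are uniformly transversal, so $w\asymp W$. One flight of duration $\Delta t\asymp1/W$, together with its final collision, changes $W$ by
$$\Delta W=G\,\dot a\,(1-\cos p\theta)+O(\delta W)+O(U\Delta t),\qquad G\asymp1 .\tag{9}$$

Choose a closed time interval $J_+\subset(\pi,2\pi)$ on which $a(t)\in A_0$. On it $\dot a=-U\sin t\ge cU$. On its mirror image $J_-=2\pi-J_+$ we have $a(t)\in A_0$ and $\dot a\le-cU$.

Start from the crossing curve $\xi_s=0$, $t=0$, $V=V_0$, and apply Lemma 4 repeatedly. A new *cycle* begins when the time at the midpoint of the current curve passes a multiple of $2\pi$. In a *heating* cycle, we make an excursion whenever that time lies in the middle third of $J_+$ modulo $2\pi$, and we wait otherwise. A *cooling* cycle uses $J_-$ instead. We fix $\kappa$ much smaller than the length of $J_\pm$.

**Lemma 5.** *There are $K>1$, $W_*$, $c_2$ and $c_3$ with the following property. If $W_*\le W\le c_2U/\delta$ on the curve at the start of a cycle, then the cycle can be completed. Along each selected orbit, $W$ stays within a factor $K$ of its starting value $\overline W$, and the number of collisions is $N\asymp\overline W$. Over the cycle, $W$ increases by at least $c_3UN$ when heating and decreases by at least $c_3UN$ when cooling.*

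*Proof.* While $\delta W\le U$, Eq. (9) gives $|\Delta\ln W|\le CU\Delta t$. A cycle lasts less than $3\pi$, so $W$ changes by at most a fixed factor $K$. Take $c_2\le1/K$ and $W_*$ large. Then $\delta W\le U$ persists, and $e:=\max(h+\delta)\le C/W_*$ is small throughout the cycle. So Lemma 4 keeps applying, and $N\asymp\overline W$.

Consider a heating cycle. Every collision in $J_+$ contributes nonnegatively to the first term of (9). At least $cN$ excursions occur in $J_+$, and each contributes at least $cU$.

Outside $J_+$ the orbit waits, in at most two uninterrupted stretches. By (6) and (7), the $j$th collision of a stretch of length $m$ satisfies
$$|\xi_u|+|\xi_s|\le\sigma(q^j+q^{m-j})+Ce .$$
Also $1-\cos p\theta\le C(|\xi_u|+|\xi_s|)^2$ in $B$. The sum of $1-\cos p\theta$ over these stretches is therefore at most $C(1+Ne^2)$. Summing (9) over the cycle gives
$$\Delta W\ge cUN-CU(1+Ne^2)-C\delta\overline WN .$$
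For small $c_2$ and large $W_*$, this is at least $c_3UN$. The cooling cycle is treated in the same way, with the signs reversed. ∎

**Proof of Theorem 1 for $\gamma=1$, $\bar V=\infty$.** Make every cycle a heating cycle. The selected initial conditions form nested compact arcs, and we take a point in their intersection.

Let $\overline W_k$ be the value of $W$ at the start of cycle $k$, and let $n_k$ be the number of earlier collisions. For large $V_*$ we have $V_0/2\le\overline W_0\le3V_0$. Lemma 5 gives
$$\overline W_{k+1}\ge(1+cU)\overline W_k,\qquad\overline W_k\ge V_0/2+c_3Un_k .$$
The first inequality is exponential growth in time. A collision $n$ in cycle $k$ has $n\le n_k+C\overline W_k$ and $V_n\asymp\overline W_k$. So the second inequality gives $V_n\ge c(V_0+Un)$, and (2) is the matching upper bound. ∎

## IV. Dissipative case

### Reaching and holding a prescribed speed

**Proof of Theorem 1 for finite $\bar V$.** At the start of each cycle, heat if $W<\bar V$ at the midpoint of the curve, and cool otherwise. Along a crossing curve, $W$ varies by less than a factor $2$. So every selected orbit is heated when $\overline W_k<\bar V/2$ and cooled when $\overline W_k>2\bar V$. In all cases $W$ changes by at most a factor $K$ in one cycle. Induction on $k$ gives
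$$\min\Big\{\frac{V_0}2+c_3Un_k,\ \frac{\bar V}{2K}\Big\}\le\overline W_k\le3K\bar V .$$
If $V_*\ge2KW_*$ and $c_1\le c_2/(3K)$, these bounds maintain the hypothesis of Lemma 5, so the induction continues forever. We take a point of the nested arcs and pass from $\overline W_k$ to $V_n$ as before. ∎

### The upper limit

We now consider arbitrary motions. At a time of contact without a jump, $\mathbf V\cdot\mathbf N=\mathbf b\cdot\mathbf N$ and $w=0$. At a jump, $\mu(\{t\})=(1+\gamma)w$. Therefore
$$d(V^2)=-(2\,\mathbf b\cdot\mathbf N+\delta w)\,d\mu,\qquad d(\mathbf r\cdot\mathbf V)=V^2dt-(\mathbf r\cdot\mathbf N)\,d\mu .\tag{10}$$
The tables are star-shaped, so $\mathbf r\cdot\mathbf N\ge c$ on the wall, and $|\mathbf r|<2$. Fix $L$ larger than $9$ plus the largest perimeter. We take velocities to be right-continuous.

**Lemma 6.** *There is $K_1$ such that, if $V(t_0)\le v$ and $v\ge K_1U$, then on the window $I=(t_0,t_0+L/v]$ we have $\mu(I)\le Cv$ and $V\le v+CU$.*

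*Proof.* Let $m=\max\{v,\sup_IV\}$. The second identity in (10) gives $c\,\mu(I)\le m^2L/v+4m\le(L+4)m^2/v$. The first gives
$$m^2\le v^2+2U\mu(I)\le v^2+C(U/v)\,m^2 .$$
For small $U/v$, both claims follow. ∎

Iterating the lemma gives, for $t\ge t_0$,
$$V(t)\le C\max\{V(t_0),U\}\,e^{CU(t-t_0)} .\tag{11}$$

Grazing collisions dissipate very little, so we must exclude long motions made only of them. The curvature of the boundary has the sign of
$$1+2a^2p^2+a(2+p^2)\cos p\theta-a^2(p^2-1)\cos^2p\theta .$$
For $a\in(\epsilon_c,1)$, this quadratic in $\cos p\theta$ has exactly one root in $(-1,1)$, and the root is simple. The boundary then consists of $p$ congruent convex arcs and $p$ congruent concave arcs. All its inflection points have the same radius.

Let $\varphi(a)>0$ be the angle through which the normal turns along half of a concave arc. Call $a$ *regular* if $\varphi(a)$ is not a multiple of $\pi/p$. The function $\varphi$ is analytic and tends to $0$ as $a\downarrow\epsilon_c$. Hence the non-regular values form a discrete subset of $(\epsilon_c,1)$. This is the set excluded in Theorem 3.

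**Lemma 7.** *Let $A$ be a compact interval of regular values. There are $K_2\ge K_1$ and $c_4$ such that, if $a(t_0)\in A$ and $v=V(t_0)\ge K_2U$, then the window $I$ contains a collision with $w\ge c_4v$.*

*Proof.* Otherwise there is a sequence of motions with $U/v\to0$ and $\sup_Iw/v\to0$. Rescale time by $v$. By Lemma 6 and Helly's theorem, a subsequence converges to a curve on $(0,L)$ in a static table with $a\in A$. The limit satisfies $d\mathbf V=-\mathbf N\,d\mu$, with $\mu\ge0$ carried by the contact times. It has unit speed by (10).

The limiting measure has no atoms. At an atom, unit speed would force the curve to reach the wall transversally, after a straight flight in the interior. The approximating motions would then have a collision with $w/v$ bounded away from zero. So the limit is $C^1$ and is tangent to the wall at every contact.

The angular momentum is continuous, is constant during flights, and has modulus $\mathbf r\cdot\mathbf N\ge c$ at contacts. It therefore keeps its sign, which we take to be positive. We can then write the curve as $r(\theta)$. The $C^1$ function $f=1/r-1/R\ge0$ satisfies
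$$f''+f=\nu-\tilde k,\qquad\tilde k=(1/R)''+1/R .$$
Here $\nu\ge0$ is an atomless measure carried by the zeros of $f$, and $\tilde k$ has the sign of the curvature.

In an open concave sector, $f$ is strictly convex near each of its zeros. These zeros are isolated, so $\nu$ vanishes in the sector. In an open convex sector, $f''<0$ wherever $f>0$. No interval of positivity can end inside the sector, because $f=f'=0$ at such an endpoint. Thus, in each convex sector, the curve either avoids the wall or follows the entire arc.

No straight flight has length $4$. So the curve meets a convex arc, follows it to its final inflection point, and leaves along the tangent. It then continues straight until it arrives tangentially at the initial inflection point of another convex arc. All this happens before time $L$.

These two points have polar angles $\theta_v-\theta_*$ and $\theta_v'+\theta_*$, where $\theta_v,\theta_v'$ are valleys and $\theta_*$ is the angular half-width of a concave arc. They have equal radii, so the normal to the line joining them has direction $(\theta_v+\theta_v')/2$, a multiple of $\pi/p$. But this is also the normal at the first point, whose direction is $\theta_v+\varphi(a)$. Since $\theta_v$ is a multiple of $\pi/p$, so is $\varphi(a)$. This contradicts regularity. ∎

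**Proof of Theorem 2.** Choose $A\subset(a_-,a_+)$ as in Lemma 7, and let $\Theta=C_1U/\delta$ with $C_1\ge K_2$ large. If $a(t_0)\in A$ and $v=V(t_0)\ge\Theta$, then (10) and Lemmas 6 and 7 give
$$V(t_0+L/v)^2\le v^2+CUv-c_4^2\delta v^2\le\big(1-\tfrac12c_4^2\delta\big)v^2 .\tag{12}$$
Over this window, $1/V$ therefore grows at an average rate of at least $c_4^2\delta/(4L)$ per unit time.

Every period contains a time interval of fixed length $\tau$ on which $a(t)\in A$. Apply (12) to successive windows, starting at the beginning of this interval. Either the speed is below $\Theta$ at an endpoint of some window, or the windows cover the interval and the final speed is at most $4L/(c_4^2\delta\tau)$.

Each window lasts at most $L/(K_2U)$. So there is a fixed $T$ such that every time interval of length $T$ contains an instant with $V\le C/\delta$. By (11), $V\le C\max\{V_0,U\}$ during the first interval of length $T$, and $V\le C/\delta$ afterwards. For fixed $\eta$, this proves the theorem.

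For uniformity in $\eta$, let $\epsilon$ be regular and let $A$ be a fixed interval around it. For small $\eta$ we have $a(t)\in A$ at all times. Use successive windows with $v=\max\{V,\Theta\}$. On a window that starts above $\Theta$, the speed decreases according to (12). On a window that starts below $\Theta$, it stays below $\Theta+CU$ by Lemma 6. Hence
$$V\le\max\{V_0,\Theta\}+2CU,\qquad\limsup V\le\Theta+2CU,$$
with constants independent of $\eta$. ∎

### The velocity distribution

**Proof of Theorem 3.** The upper bound in (3) follows from (2) and Theorem 2. For the lower bound, apply Theorem 1 with $\bar V=c_1U/\delta$. The first $n$ collisions of that orbit are transversal, so they depend continuously on $(\theta_0,\alpha_0,t_0)$. An open set of initial conditions therefore has $V_n\ge c\min\{V_0+Un,\bar V\}$. Since $V_0\le\bar V$, this proves (3).

For uniformity, take $a_0=\epsilon$, which is split by Lemma 2. For small $\eta$, $a(t)$ always lies in a fixed interval $A_0$, so $B$, $M$ and $J_\pm$ can be fixed. The bounds (6) are uniform in $\eta$, and the dependence on $U$ is explicit in (9) and Lemma 5. Uniformity in Theorem 2 was proved above. ∎

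Equation (3) has the form of the scaling hypotheses in [5], with growth proportional to $n^\beta$, a plateau $(1-\gamma)^{\zeta_1}(\eta\epsilon)^{\zeta_2}$, and a crossover $n_x\asymp(1-\gamma)^{z_1}(\eta\epsilon)^{z_2}$. The exponents compare as follows, with $\zeta_2$ and $z_2$ referring to the range where the constants are uniform in $\eta$.

| | $\beta$ | $\zeta_1$ | $\zeta_2$ | $z_1$ | $z_2$ |
|---|---|---|---|---|---|
| $V_{rms}$, reported in [3,5] | $1/2$ | $-1/2$ | $1$ | $-1$ | $0$ |
| $V_{\max}$, Theorem 3 | $1$ | $-1$ | $1$ | $-1$ | $0$ |

Both sets obey $z_1=\zeta_1/\beta$ and have the same crossover scale. The plateaus, however, differ by a factor of order $(1-\gamma)^{-1/2}$.

**Corollary.** *Assume (C). For every $\bar V\in[V_*,c_1U/\delta]$, the mapping has an invariant probability measure supported on speeds in $[c\bar V,C\bar V]$. If also $a_+>\epsilon_c$, the supremum of $V_{rms}$ over all invariant probability measures is of order $U/\delta$ as $\gamma\to1$.*

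*Proof.* Take $V_0=\bar V$ in Theorem 1. With $t$ taken modulo $2\pi$, the closure of the orbit is compact and forward invariant, and the mapping is continuous on it. Any limit of time averages along the orbit is the required measure. The upper bound follows from Theorem 2 and Poincaré recurrence. ∎

Finally, consider the law with independent random phases $Z(n)$, whose distribution has $0$ in its support. With positive probability, the first $n$ phases are arbitrarily small. By continuity, the lower bound in (3) remains true. The upper bound uses only $|\mathbf b|\le U$ and $\mu\ge0$. It therefore holds for as long as the randomized law produces a motion in the sense of Sec. II, which it may fail to do at nearly grazing collisions.

## V. Summary and conclusions

We have shown that, for ovals satisfying (C) that lose convexity during part of the period, the upper edge of the velocity distribution grows linearly with the collision number and saturates at order $\eta\epsilon/(1-\gamma)$. This proves the existence of the upper limit proposed in [5] and corrects its exponent from $-1/2$ to $-1$.

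The difference comes from correlations. The fastest particles stay on the tip orbit while the rescaled wall recedes and leave it while the wall advances. They gain speed of order $\eta\epsilon$ per collision and lose speed of order $(1-\gamma)V$, and the two balance at the upper limit. At $\gamma=1$ the gain continues forever. This establishes the conclusion of the LRA conjecture, in the sense of existence of accelerating orbits, for every oval satisfying (C), including convex ones with arbitrarily weak driving.

The constants are not computed, so the results describe the limit $\gamma\to1$ and make no numerical prediction at a particular value such as $\gamma=0.999$. The fastest orbits may be too rare to appear in a finite simulation, and we do not claim that the stationary measures constructed here attract typical initial conditions. Our results are therefore compatible with the measured plateau of $V_{rms}$. We have not treated the upper bound for tables that remain convex at all times.
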